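\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of dynamic stability]
{A short proof of dynamic stability for steady Prandtl solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using two explicit barriers in Crocco variables, we give a short proof of the theorem of Guo, Wang and Zhang on the orbital and asymptotic stability of Blasius-like steady states. The proof never differentiates the Crocco equation and needs no bootstrap. It also removes the hypotheses on derivatives of the Crocco data and the restriction on the decay rate.
\end{abstract}

\maketitle

\section{Introduction}

Fix any $X>0$. We consider the boundary layer under the constant outer flow $U\equiv1$, which is governed by the Prandtl system
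\begin{equation}\label{P}
\left\{\begin{aligned}
&\partial_tu+u\partial_xu+v\partial_yu=\partial_y^2u,\qquad \partial_xu+\partial_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}u=1,\\
&u|_{t=0}=u_0,\qquad u|_{x=0}=u_1,
\end{aligned}\right.
\end{equation}
for $t>0$, $0<x\le X$ and $y>0$. Its model steady state is the Blasius flow \cite{Bl},
\[
u_B=f'\Big(\frac{y}{\sqrt{x+x_0}}\Big),\qquad 2f'''+ff''=0,\quad f(0)=f'(0)=0,\quad f'(+\infty)=1,
\]
where $x_0>0$. Guo, Wang and Zhang \cite{GWZ} proved that steady states of this type are stable in time among solutions that increase in $y$. Our purpose is to give an elementary and self-contained proof of their theorem.

For such solutions one can use the Crocco variables $\tau=t$, $\xi=x$, $\eta=u$, with unknown $w=\partial_yu$. Put
\[
D=(0,+\infty)\times(0,X]\times(0,1),\qquad
\Gamma=\overline D\cap\big(\{\tau=0\}\cup\{\xi=0\}\big).
\]
The system \eqref{P} becomes
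\begin{equation}\label{C}
\left\{\begin{aligned}
&-\partial_\tau w-\eta\partial_\xi w+w^2\partial_\eta^2w=0\quad\text{in }D,\\
&w\partial_\eta w|_{\eta=0}=0,\qquad w|_{\eta=1}=0,\\
&w|_{\tau=0}=w_0,\qquad w|_{\xi=0}=w_1.
\end{aligned}\right.
\end{equation}
By the definition of the transformation, for all $t\ge0$ and $x\in[0,X]$ the profile $u(t,x,\cdot)$ maps $[0,+\infty)$ onto $[0,1)$ and satisfies
\begin{equation}\label{ode}
\partial_yu=w(t,x,u),\qquad u(t,x,0)=0.
\end{equation}

We call $u$, or $w$, a \textit{monotone solution} if $w\ge0$ is a classical solution of \eqref{C}, with $w\in C(\overline D)\cap C^2(\overline D\cap\{\eta<1\})$. As in \cite{GWZ}, the value at $\eta=1$ is attained continuously. The global Oleinik monotone solutions of \cite{GWZ} belong to this class. We do not need their additional regularity or the conditions on their derivatives as $\eta\to1$.

Our starting point is the following one-sided invariant set.

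\begin{theorem}\label{inv}
Let $w$ be a monotone solution and $c_0\in(0,1)$. If
\begin{equation}\label{set}
w\ge V:=\frac{c_0}{3}e^{-\xi}(1-\eta^3)
\end{equation}
holds on $\Gamma$, then it holds in $\overline D$. In that case, with $a=\frac{c_0}{3}e^{-X}$,
\begin{equation}\label{low}
w\ge a(1-\eta)\quad\text{in }\overline D,\qquad \partial_\eta w|_{\eta=0}=0.
\end{equation}
\end{theorem}

Since $1-\eta^3\le3(1-\eta)$, the theorem applies whenever $w_0,w_1\ge c_0(1-\eta)$.

\subsection{Main Result}

Quantities attached to the steady state carry a bar.

\begin{theorem}\label{main}
Let $u$ and $\bar u$ be monotone solutions, with $\bar u$ steady and
\begin{equation}\label{conc}
\partial_\eta^2\bar w\le0.
\end{equation}
Suppose that, for some $c_0\in(0,1)$ and $\mu\in(0,\frac1{100})$,
\begin{equation}\label{data}
c_0(1-\eta)\le w,\ \bar w\le c_0^{-1}(1-\eta)\sqrt{-\ln(\mu(1-\eta))}\quad\text{on }\Gamma.
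\end{equation}

(i) Orbital stability: There is a constant $C_*$, depending only on $c_0,\mu,X$, with the following property. If $0<\delta\le1$ and
\begin{equation}\label{close}
\|\partial_yu_1-\partial_y\bar u_1\|_{L^\infty([0,+\infty)^2)}\le\delta,\qquad
\|\partial_yu_0-\partial_y\bar u_0\|_{L^\infty([0,X]\times[0,+\infty))}\le\delta,
\end{equation}
then
\begin{equation}\label{orb}
\|u-\bar u\|_{L^\infty([0,+\infty)\times[0,X]\times[0,+\infty))}\le C_*\delta^{1/8}.
\end{equation}

(ii) Asymptotic stability: Suppose that
\begin{equation}\label{inflow}
|w_1-\bar w_1|\le C_2e^{-\beta_0\tau},
\end{equation}
where $\beta_0$ and $C_2$ are any positive constants. Then, for all $t,y\ge0$ and $x\in[0,X]$,
\begin{equation}\label{asy}
|u-\bar u|(t,x,y)\le C\min\{y,1+t\}\,e^{-\beta_0t},
\end{equation}
where $C$ depends only on $c_0,\mu,X,\beta_0,C_2$.
\end{theorem}

This contains the whole of the main result \cite[Theorem 1.2]{GWZ}. Given $\epsilon>0$, their part (i) follows with $\delta_\epsilon=\min\{1,(\epsilon/C_*)^8\}$. Both conclusions of their part (ii), namely the bound $C(y_0)e^{-\beta_0t}$ for $y\le y_0$ and uniform convergence for $y\ge0$, follow from \eqref{asy}.

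Three hypotheses of \cite{GWZ} are not needed: the bounds for $\partial_\tau w$ and $\partial_\tau w+\partial_\xi w$ on $\Gamma$, the smallness of $\beta_0$, and an extra factor $(1-\eta)^{\alpha_0}$ on the right of \eqref{inflow}.

\subsection{Methodology of Proof}

The main difficulty in \cite{GWZ} is a lower bound for $w$ that does not deteriorate in time. A factor $e^{-k\xi}$ in a barrier produces a good term proportional to the speed $\eta$, which vanishes at the wall. In \cite[Lemma 3.4]{GWZ} the strip $\eta\le\frac14$ is treated through an upper bound for $w\partial_\eta^2w$. That bound comes from weighted estimates for $\partial_\tau w$ and $\partial_\xi w$ and two nested bootstrap arguments.

We choose instead a barrier whose second derivative vanishes at the wall as fast as the speed does. This leads to the cubic in \eqref{set}, which is a subsolution for all $\eta$ by a one-line computation. The Blasius flow has the same behavior at the wall: $w_B=W(\eta)/\sqrt{\xi+x_0}$ with $WW''=-\eta/2$. The derivative bounds in the auxiliary result \cite[Theorem 1.1]{GWZ} thus become unnecessary, and we neither use nor reprove them. We also need no upper bound for $w$ inside $D$ and no separate proof of positivity at the wall.

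For $w-\bar w$ we make the opposite choice. The profile $2-\eta^{3/2}$ has second derivative tending to $-\infty$ at the wall. Diffusion then pays for any prescribed decay rate near the wall, and transport pays for it elsewhere. This one barrier serves both parts of Theorem \ref{main}.

Finally, we pass between $u$ and $w$ by subtracting the two equations \eqref{ode}. Concavity makes $\bar w$ nonincreasing, which lets us bound $u-\bar u$ by $w-\bar w$. It also gives $\bar w$ a modulus of continuity, which lets us convert \eqref{close} to Crocco variables. This replaces the bound on $\partial_y^2u_1$, the other place where \cite{GWZ} uses derivative estimates.

\subsection{Existing Literature}

For steady flows, the classical theory is presented in \cite{OS}. Convergence to the Blasius profile as $x\to+\infty$ is due to Serrin \cite{Se}, and rates were obtained in \cite{Iy,WZ,JLY1}.

For unsteady flows, the use of barriers in Crocco variables goes back to Oleinik, as does the study of stability in time; see \cite{Ol,OS}. Global weak solutions and their uniqueness and regularity are treated in \cite{XZ,XZZ}. Regularity up to the wall and global classical solutions are obtained in \cite{JLY2}.

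The closest work is \cite{GWZ}, which contains the only earlier proof of its stability theorem that we know. We take from it the plan of combining a time-independent lower bound with a concave barrier for $w-\bar w$. We also take from it the exponential factor in $\xi$, the tail bound for $1-u$, and the observation that \eqref{conc} gives the equation for $w-\bar w$ a favorable sign. Lemma \ref{mp} is a version of the classical Nagumo--Westphal first-contact argument \cite{Wa}, which Nickel \cite{Ni} applied to boundary layers. The one-sided estimate for ordinary differential equations in Lemma \ref{back} is also standard \cite{Wa}. Our contribution is the choice of the two barriers and the use of concavity in the change of variables. The proofs below rely on no cited result.

\section{Preliminaries}

Given a monotone solution $w$, define the linear operator
\[
L_0=-\partial_\tau-\eta\partial_\xi+w^2\partial_\eta^2,
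\]
so that $L_0w=0$. The following maximum principle requires its differential inequalities only where the function is slightly negative.

\begin{lemma}\label{mp}
Let $g\in C(\overline D)\cap C^2(D)$ be differentiable in $\eta$ at $\eta=0$, with $g\ge0$ on $\Gamma\cup\{\eta=1\}$. Suppose there is $\rho>0$ such that, at every point $z$ with $-\rho<g(z)<0$,
\[
L_0g(z)\le0\quad\text{if }z\in D,\qquad
\partial_\eta g(z)\le0\quad\text{if }z\in\{\eta=0\}.
\]
Then $g\ge0$ in $\overline D$.
\end{lemma}

\begin{proof}
Fix $T>0$ and $0<\varepsilon<\rho/(2+T)$. The function
\[
G=g+\varepsilon(2+\tau-\eta)
\]
is positive on $\Gamma\cup\{\eta=1\}$. Suppose it has a zero in the compact set $\overline D\cap\{\tau\le T\}$, and let $z$ be a zero with the least $\tau$. Then $G\ge0$ up to that time, and $-\rho<g(z)<0$.

If $z\in\{\eta=0\}$, then $0\le\partial_\eta G(z)=\partial_\eta g(z)-\varepsilon<0$, which is impossible. Otherwise $z\in D$. Then $\partial_\tau G\le0$, $\partial_\xi G\le0$ and $\partial_\eta^2G\ge0$ at $z$, including when $\xi=X$. Hence $0\le L_0G(z)=L_0g(z)-\varepsilon<0$, which is again impossible.

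So $G>0$ for $\tau\le T$. Let $\varepsilon\to0$ and then $T\to+\infty$.
\end{proof}

\section{Invariant set \eqref{set}}

\begin{proof}[Proof of Theorem \ref{inv}]
We apply Lemma \ref{mp} to $g=w-V$ with $\rho=a$. By assumption, $g\ge0$ on $\Gamma\cup\{\eta=1\}$.

On $\eta=0$ we have $V\ge a$ and $\partial_\eta V=0$. If $g>-a$ at such a point, then $w>0$ there, and $w\partial_\eta w=0$ gives $\partial_\eta g=0$.

At a point of $D$ where $g<0$, we have $0\le w<V\le\frac13$, and so
\[
L_0g=-L_0V=\eta\big(2c_0e^{-\xi}w^2-V\big)\le\eta V(2V-1)\le0.
\]
Hence $w\ge V\ge a(1-\eta)$ in $\overline D$. In particular $w>0$ on $\eta=0$, so $\partial_\eta w=0$ there.
\end{proof}

\section{Stability}

Let $u$ and $\bar u$ be as in Theorem \ref{main}. By Theorem \ref{inv}, both $w$ and $\bar w$ satisfy \eqref{low}. Since $\bar w$ is concave in $\eta$ with zero slope at $\eta=0$, it is \textit{nonincreasing in $\eta$}. Moreover, \eqref{data} and $-\ln s\le1/s$ give
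\begin{equation}\label{A}
0\le w,\ \bar w\le A\sqrt{1-\eta}\quad\text{on }\Gamma,\qquad A=c_0^{-1}\mu^{-1/2}.
\end{equation}
Both parts of the theorem follow from the next two lemmas.

\begin{lemma}\label{diff}
For every $\beta\ge0$ there is $k=k(a,\beta)\ge0$, with $k=0$ when $\beta=0$, such that the following holds. If $M>0$ and $|w-\bar w|\le Me^{-\beta\tau}$ on $\Gamma$, then
\[
|w-\bar w|\le2e^{kX}Me^{-\beta\tau}\quad\text{in }\overline D.
\]
\end{lemma}

\begin{proof}
Let $h=Me^{k\xi-\beta\tau}(2-\eta^{3/2})$. By \eqref{low},
\[
\frac{L_0h}{h}=\beta-k\eta-\frac{3w^2}{4\sqrt\eta\,(2-\eta^{3/2})}
\le\beta-k\eta-\frac{3a^2(1-\eta)^2}{8\sqrt\eta}\quad\text{in }D.
\]
The last fraction is at least $\beta$ on an interval $(0,\eta_0]$, with $\eta_0=\eta_0(a,\beta)>0$. Take $k=\beta/\eta_0$, so that $k\eta\ge\beta$ for $\eta\ge\eta_0$. Then $L_0h\le0$ throughout $D$.

Let $S$ be either $w-\bar w$ or $\bar w-w$. Subtracting the equations for $w$ and $\bar w$ gives
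\[
L_0S=qS,\qquad q=-(w+\bar w)\partial_\eta^2\bar w\ge0.
\]
The function $g=h-S$ is nonnegative on $\Gamma\cup\{\eta=1\}$, and $\partial_\eta g=0$ on $\eta=0$. At a point of $D$ where $g<0$ we have $S>h>0$, so $L_0g=L_0h-qS\le0$. Lemma \ref{mp} gives $S\le h$ for both choices of $S$.
\end{proof}

For fixed $(t,x)$, write $d=u-\bar u$ as a function of $y$, and regard $w,\bar w$ as functions of $\eta$. By \eqref{ode},
\begin{equation}\label{id}
\partial_yd=(w-\bar w)(u)+\big[\bar w(u)-\bar w(\bar u)\big],\qquad d(0)=0.
\end{equation}

\begin{lemma}\label{back}
For every $(t,x)\in[0,+\infty)\times[0,X]$ and $y\ge0$,
\[
|d(y)|\le e^{-ay},\qquad |d(y)|\le y\max_{0\le\eta\le1}|w-\bar w|(t,x,\eta).
\]
\end{lemma}

\begin{proof}
By \eqref{ode} and \eqref{low}, $\partial_y(1-u)\le-a(1-u)$, and likewise for $\bar u$. So $u$ and $\bar u$ both lie in $[1-e^{-ay},1]$, which proves the first bound.

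Since $\bar w$ is nonincreasing, the product of $d$ and the bracket in \eqref{id} is nonpositive. Thus $\partial_y|d|\le\max_\eta|w-\bar w|$ wherever $d\ne0$. Integrating from the last zero of $d$ in $[0,y]$ proves the second bound.
\end{proof}

\subsection{Orbital stability \eqref{orb}}

\begin{proof}[Proof of Theorem \ref{main} (i)]
\textit{Step 1.} We bound $w-\bar w$ on $\Gamma$. Fix $(t,x)$ with $t=0$ or $x=0$. By \eqref{close}, $|\partial_yd|\le\delta$, and so $|d|\le\delta y$. Multiplying this by the first bound of Lemma \ref{back} gives
\[
d^2\le\delta ye^{-ay}\le\delta/a.
\]
The drop of a concave function over an interval of length $r$ is largest for the rightmost such interval. Hence, by \eqref{A},
\[
0\le\bar w(\eta)-\bar w(\eta+r)\le\bar w(1-r)-\bar w(1)\le A\sqrt r
\quad\text{for }0\le\eta\le\eta+r\le1.
\]
Using this with $r=|d|$ in \eqref{id}, we obtain
\[
|(w-\bar w)(u)|\le|\partial_yd|+A|d|^{1/2}\le\delta+A(\delta/a)^{1/4}=:M.
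\]
Since $u$ takes every value in $[0,1)$ and $w=\bar w=0$ at $\eta=1$, we have $|w-\bar w|\le M$ on $\Gamma$.

\textit{Step 2.} We propagate this bound. Lemma \ref{diff} with $\beta=0$ gives $|w-\bar w|\le2M$ in $\overline D$. Multiplying the two bounds of Lemma \ref{back}, and using $\delta\le1$, we get for all $(t,x,y)$
\[
|u-\bar u|^2\le2Mye^{-ay}\le\frac{2M}{a}\le\frac2a\big(1+Aa^{-1/4}\big)\delta^{1/4}.
\]
This is \eqref{orb}, because $a$ and $A$ depend only on $c_0,\mu,X$.
\end{proof}

\subsection{Asymptotic stability \eqref{asy}}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By \eqref{A}, $|w_0-\bar w_0|\le A$. Together with \eqref{inflow}, this shows that Lemma \ref{diff} applies with $\beta=\beta_0$ and $M=\max\{A,C_2\}$. Lemma \ref{back} then gives
\[
|u-\bar u|\le C'ye^{-\beta_0t},\qquad C'=2e^{kX}M.
\]
For $y\le\beta_0t/a$, the right side is at most $(C'\beta_0/a)\,te^{-\beta_0t}$. For $y\ge\beta_0t/a$, Lemma \ref{back} gives $|u-\bar u|\le e^{-ay}\le e^{-\beta_0t}$. Therefore \eqref{asy} holds with $C=\max\{1,C',C'\beta_0/a\}$.
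\end{proof}

\end{document}
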